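\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{colorlinks=false}

\title{A Short Proof of Completion by Derived Double Centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Mathematics Subject Classification} 2020.
Primary: 13D09; Secondary: 13B35, 13D45, 16E45, 18G80.}
\keywords{Adic completion, derived double centralizer, Koszul complex.}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\xar}{\xrightarrow}
\newcommand{\opn}{\operatorname}
\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\bsym}[1]{\boldsymbol{#1}}
\newcommand{\what}[1]{\widehat{#1}}
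\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ot}{\otimes}
\renewcommand{\a}{\mathfrak{a}}
\newcommand{\Dtor}{\cat{D}(A)_{\a\textup{-tor}}}

\begin{document}

\begin{abstract}
Porta, Shaul and Yekutieli showed that the completion of a commutative ring $A$
at a {\em weakly proregular} ideal $\a$ is the {\em derived double centralizer}
of any compact generator of the category of cohomologically $\a$-torsion
complexes. We give a short proof of this theorem in its full generality. The
double centralizer is read off from one long exact sequence, whose other terms
are products of Koszul cohomologies. The proof uses no derived Morita theory,
no MGM equivalence and no derived completion.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Throughout, $A$ is a commutative ring and $\cat{D}(A)$ is its unbounded derived
category. Take $M \in \cat{D}(A)$, with a K-projective resolution $P \to M$.
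Then $P$ is a left DG module over the DG $A$-algebra $B := \opn{End}_A(P)$.
Write $\cat{D}(B)$ for the derived category of left DG $B$-modules, and
$\opn{Ext}^k_B(X, Y) := \opn{Hom}_{\cat{D}(B)}(X, Y[k])$. The {\em derived
double centralizer} of $M$ is the graded $A$-algebra
\[ \opn{Ext}_B(P) := \bigoplus_{k \in \Z} \, \opn{Ext}^k_B(P, P) , \]
whose multiplication is composition.

An ideal $\a \subset A$ gives rise to the completion
$\what{A} := \varprojlim A / \a^i$, and to the functor $\Ga_{\a}$, which sends
a module to the submodule of elements killed by some power of $\a$. A complex
$N$ is {\em cohomologically $\a$-torsion} when
$\mrm{R}\Ga_{\a}(N) \to N$ is an isomorphism. Such complexes form a full
triangulated subcategory $\Dtor \subset \cat{D}(A)$. We shall assume that $\a$
is {\em weakly proregular} (Definition \ref{dfn:wpr}). This is automatic when
$A$ is noetherian; see \cite{AJL, Sc}.

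Our purpose is to give a simple proof of the main result of \cite{PSY2}. It is
restated below as Theorem \ref{thm:main}.

\begin{thm}[Porta-Shaul-Yekutieli] \label{thm:intro}
Suppose $\a$ is a weakly proregular ideal of the commutative ring $A$, and
$P$ is a K-projective resolution of a compact generator of $\Dtor$. Put
$B := \opn{End}_A(P)$. Then the graded $A$-algebras $\opn{Ext}_B(P)$ and
$\what{A}$ are isomorphic, in exactly one way.
\end{thm}

Here is the argument in outline. Let $K_i$ be the Koszul complex on the $i$-th
powers of generators of $\a$. Because $P$ has torsion cohomology, it is
quasi-isomorphic to the direct limit of the DG $B$-modules
$K_i^* := \opn{Hom}_A(K_i, P)$. Because $K_i$ is finitely built from $P$, the
five lemma gives $\opn{Ext}^k_B(K_i^*, P) \cong \mrm{H}^k(K_i)$. So there is an
exact sequence
\[ \cdots \to \opn{Ext}^k_B(P) \to \prod_i \mrm{H}^k(K_i) \xar{\, 1 - p \,}
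\prod_i \mrm{H}^k(K_i) \to \opn{Ext}^{k+1}_B(P) \to \cdots , \]
where $p$ is made of the transition maps. The definition of weak proregularity
now yields $\opn{Ext}_B(P) \cong \what{A}$ as $A$-modules. Multiplication does
not have to be tracked along the way, since the $A$-module $\what{A}$ has only
one $A$-algebra structure with unit $1$.

Beyond the basic formalism of derived categories, the proof quotes a single
result: the Ravenel-Neeman theorem on compact objects (Theorem \ref{thm:RN}).
A special case of it is used in \cite{PSY2} as well. The idea of writing $P$ as
a direct limit and dualizing term by term is due to Efimov \cite{Ef}. Remark
\ref{rem:lit} compares our proof with his and with the other earlier ones.

\section{Weak Proregularity and Torsion Complexes} \label{sec:kosz}

The material in this section is known; see \cite{Ha, AJL, Sc, PSY1}. We include
the proofs, which are short.

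Let $\bsym{a} = (a_1, \ldots, a_n)$ be a sequence generating the ideal $\a$.
For $i \geq 1$ define the Koszul complex
\[ K_i := \bigl( A \xar{a_1^i} A \bigr) \ot_A \cdots \ot_A
\bigl( A \xar{a_n^i} A \bigr) , \]
each factor lying in degrees $-1$ and $0$. Let $p_i : K_{i+1} \to K_i$ be the
homomorphism that on the $j$-th factor is $a_j$ in degree $-1$ and the identity
in degree $0$. The inclusions $u_i : A = K_i^0 \to K_i$ satisfy
$p_i \circ u_{i+1} = u_i$.

The ideal $\a_i := (a_1^i, \ldots, a_n^i)$ kills $\mrm{H}(K_i)$, and
$\mrm{H}^0(K_i) = A / \a_i$. Since
$\a^{ni+1} \subset \a_i \subset \a^i$, the module $\mrm{H}(K_i)$ is
$\a$-torsion, and
\begin{equation} \label{eqn:lim}
\varprojlim \mrm{H}^0(K_i) = \what{A} .
\end{equation}

\begin{dfn} \label{dfn:wpr}
The sequence $\bsym{a}$ is {\em weakly proregular} if for all $k < 0$ and
$i \geq 1$, the transition map $\mrm{H}^k(K_{i+m}) \to \mrm{H}^k(K_i)$ vanishes
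for $m \gg 0$. An ideal is {\em weakly proregular} if it has a weakly
proregular generating sequence.
\end{dfn}

For a complex $N$, composition with the $u_i$ gives a homomorphism
\[ \sigma_N : \varinjlim \opn{Hom}_A(K_i, N) \to N . \]

\begin{prop} \label{prop:tor}
Let $N$ be a complex of $A$-modules.
\begin{enumerate}
\item If $\mrm{H}(N)$ is $\a$-torsion, then $\sigma_N$ is a quasi-isomorphism.
\item If $\bsym{a}$ is weakly proregular, then $N$ belongs to $\Dtor$ if and
only if $\mrm{H}(N)$ is $\a$-torsion.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The complex $L := \varinjlim \opn{Hom}_A(K_i, A)$ lies in degrees
$0, \ldots, n$. Its terms are $L^0 = A$ and
\[ L^q = \bigoplus_{j_1 < \cdots < j_q} A[(a_{j_1} \cdots a_{j_q})^{-1}]
\qquad (q \geq 1) . \]
As $\mrm{H}(N)$ is torsion, $L^q \ot_A N$ is acyclic for $q \geq 1$. Now
$\sigma_N$ is the projection $L \ot_A N \to L^0 \ot_A N$, and its kernel has a
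finite filtration whose quotients are shifts of these acyclic complexes.

\medskip \noindent
(2) Choose a K-injective resolution $N \to I$ with injective terms. Then
$N \in \Dtor$ means that the inclusion $\Ga_{\a}(I) \to I$ is a
quasi-isomorphism, and this forces $\mrm{H}(N)$ to be torsion.

For the converse, note that an injective module $J$ has
\[ \mrm{H}^q(L \ot_A J) =
\varinjlim \opn{Hom}_A \bigl( \mrm{H}^{-q}(K_i), J \bigr) . \]
This is $\Ga_{\a}(J)$ for $q = 0$, and it is zero for $q > 0$ by weak
proregularity. So the sequence of complexes
\[ 0 \to \Ga_{\a}(I) \to I \to L^1 \ot_A I \to \cdots \to L^n \ot_A I \to 0 \]
is exact. If $\mrm{H}(N)$ is torsion, then the complexes $L^q \ot_A I$ with
$q \geq 1$ are acyclic, and hence so is $I / \Ga_{\a}(I)$.
\end{proof}

\section{Thick Subcategories and Evaluation} \label{sec:eval}

Let $\cat{E}$ be a triangulated category with infinite direct sums. An object
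$M$ is {\em compact} if $\opn{Hom}_{\cat{E}}(M, -)$ preserves direct sums. It
is a {\em generator} if the only $N$ with $\opn{Hom}_{\cat{E}}(M, N[k]) = 0$
for all $k$ is $N = 0$. We write $\langle M \rangle$ for the thick subcategory
generated by $M$. Its objects are those obtained from $M$ by finitely many
shifts, cones and direct summands.

\begin{thm}[Ravenel-Neeman; {\cite{Ne}, \cite[Theorem 2.1.2]{BV}}]
\label{thm:RN}
If $M$ is a compact generator of $\cat{E}$, then every compact object of
$\cat{E}$ lies in $\langle M \rangle$.
\end{thm}

Now let $P$ be any K-projective complex of $A$-modules, and let
$B := \opn{End}_A(P)$. For a complex $X$ put $X^* := \opn{Hom}_A(X, P)$, with
$B$ acting by composition on the left. In particular $A^* = P$. This is a
contravariant $A$-linear triangulated functor from the homotopy category
$\cat{K}(A)$ to $\cat{D}(B)$. Its effect on morphisms out of $A$ is the
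{\em evaluation homomorphism}
\[ \opn{ev}_X : \mrm{H}^0(X) = \opn{Hom}_{\cat{K}(A)}(A, X) \to
\opn{Hom}_{\cat{D}(B)}(X^*, P) , \qquad x \mapsto x^* . \]

\begin{prop} \label{prop:eval}
For K-projective complexes $X$ lying in
$\langle P \rangle \subset \cat{D}(A)$, the maps $\opn{ev}_{X[k]}$ are
bijective. Thus they give $A$-linear isomorphisms, natural in $X$,
\[ \mrm{H}^k(X) \cong \opn{Ext}^k_B(X^*, P) \qquad (k \in \Z) . \]
\end{prop}

\begin{proof}
The homotopy category of K-projective complexes is equivalent to $\cat{D}(A)$,
and $\opn{ev}$ is a morphism of cohomological functors on it. By the five
lemma, the $X$ for which all $\opn{ev}_{X[k]}$ are bijective form a thick
subcategory. So it is enough to treat $X = P$.

The DG $B$-module $P[k]^*$ is free on one cocycle of degree $k$, namely the map
$e : P[k] \to P$ that is the identity on elements. Hence evaluation at $e$ is a
bijection $\opn{Hom}_{\cat{D}(B)}(P[k]^*, P) \to \mrm{H}^k(P)$. It sends $x^*$
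to the class of $e \circ x$, which is $x$. So it is inverse to
$\opn{ev}_{P[k]}$.
\end{proof}

\section{The Main Theorem} \label{sec:main}

In this section $\a$ is a weakly proregular ideal of $A$. We fix a weakly
proregular sequence $\bsym{a}$ generating it, and keep the notation $K_i$,
$p_i$, $u_i$ of Section \ref{sec:kosz}.

\begin{thm} \label{thm:main}
Let $M$ be a compact generator of $\Dtor$, let $P \to M$ be any K-projective
resolution, and put $B := \opn{End}_A(P)$. Then $\opn{Ext}_B(P)$ is
concentrated in degree $0$, and there is exactly one $A$-algebra isomorphism
$\opn{Ext}^0_B(P) \to \what{A}$.
\end{thm}

The following elementary lemma takes care of both the ring structure and the
uniqueness.

\begin{lem} \label{lem:rigid}
An $A$-linear map $\psi : \what{A} \to \what{A}$ is determined by $\psi(1)$.
\end{lem}

\begin{proof}
Fix $i$, and let $b_1, \ldots, b_r$ generate $\a^i$. Any $x \in \what{A}$ is
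the sum of a series $\sum_{m \geq 0} x_m$ with $x_m \in \a^m$. For $m \geq i$
write $x_m = \sum_l b_l \, y_{l, m}$ with $y_{l, m} \in \a^{m-i}$. Then
\[ x = \sum_{m < i} x_m + \sum_{l = 1}^r b_l \sum_{m \geq i} y_{l, m}
\ \in \ A \cdot 1 + \a^i \what{A} . \]
So $\psi(1) = 0$ implies $\psi(x) \in \bigcap_i \a^i \what{A} = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
{\em Step 1: the finite levels.}
By Proposition \ref{prop:tor}(2), the subcategory $\Dtor$ is closed under
direct sums and contains the $K_i$. These are bounded complexes of finitely
generated free modules, so they are K-projective and compact. Theorem
\ref{thm:RN} shows that $K_i \in \langle P \rangle$. Proposition
\ref{prop:eval} then gives isomorphisms
\begin{equation} \label{eqn:finite}
\opn{Ext}^k_B(K_i^*, P) \cong \mrm{H}^k(K_i) ,
\end{equation}
compatible with the $p_i$. For $k = 0$, the morphism $u_i^* : K_i^* \to P$
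corresponds to $1 \in A / \a_i$.

\medskip \noindent
{\em Step 2: the exact sequence.}
The direct system of DG $B$-modules $p_i^* : K_i^* \to K_{i+1}^*$ has the usual
presentation
\[ 0 \to \bigoplus_i K_i^* \xar{\, 1 - p^* \,} \bigoplus_i K_i^* \to
\varinjlim K_i^* \to 0 . \]
The map $\sigma_P : \varinjlim K_i^* \to P$ is $B$-linear, and it is a
quasi-isomorphism by Proposition \ref{prop:tor}. Applying
$\opn{Ext}_B(-, P)$ and using (\ref{eqn:finite}), we obtain an exact sequence
of $A$-modules
\begin{equation} \label{eqn:les}
\cdots \to \opn{Ext}^k_B(P) \xar{\phi^k} \prod_i \mrm{H}^k(K_i)
\xar{\, 1 - p \,} \prod_i \mrm{H}^k(K_i) \to \opn{Ext}^{k+1}_B(P) \to \cdots .
\end{equation}
Here $(p x)_i = p_i(x_{i+1})$. The $i$-th component of $\phi^0(f)$ corresponds
to $f \circ u_i^*$, so $\phi^0(1) = (1, 1, \ldots)$.

\medskip \noindent
{\em Step 3: the kernel and cokernel of $1 - p$.}
For $k > 0$ the products are zero. For $k < 0$, weak proregularity says that
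each component of $p^m$ vanishes for $m \gg 0$, so $\sum_{m \geq 0} p^m$ is a
well defined inverse of $1 - p$. For $k = 0$ the transition maps are
surjective, so $1 - p$ is surjective; its kernel is $\what{A}$ by
(\ref{eqn:lim}). It follows from (\ref{eqn:les}) that $\opn{Ext}^k_B(P) = 0$
for $k \neq 0$, and that $\phi^0$ is an $A$-linear bijection
\[ \phi : \opn{Ext}^0_B(P) \to \what{A} , \qquad \phi(1) = 1 . \]

\medskip \noindent
{\em Step 4: multiplication and uniqueness.}
Take $f \in \opn{Ext}^0_B(P)$. The $A$-linear endomorphisms
$x \mapsto \phi(f \circ \phi^{-1}(x))$ and $x \mapsto \phi(f) \cdot x$ of
$\what{A}$ agree at $1$, so they are equal by Lemma \ref{lem:rigid}. Thus
$\phi$ is an isomorphism of $A$-algebras. If $\phi'$ is another one, then
$\phi' \circ \phi^{-1}$ is $A$-linear and fixes $1$, so it is the identity by
the same lemma.
\end{proof}

\begin{rem} \label{rem:used}
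The proof uses only two properties of $M$: its cohomology is $\a$-torsion, and
$\langle M \rangle$ contains every $K_i$. Theorem \ref{thm:RN} serves only to
supply the second property, which can often be seen directly.

For instance, take $M = K_1$. Write $\mrm{K}(b)$ for the Koszul complex of an
element $b$. The octahedral axiom gives distinguished triangles
$\mrm{K}(b) \to \mrm{K}(bc) \to \mrm{K}(c) \to \mrm{K}(b)[1]$. Applying these
one tensor factor at a time shows that $K_i \in \langle K_1 \rangle$. So for
this $M$ the proof quotes nothing at all.

Or suppose that $A$ is noetherian and $A / \a$ has finite global dimension, and
take $M = A / \a$, which need not be compact. Each $\mrm{H}^k(K_i)$ has a
finite filtration whose quotients are finitely generated $A / \a$-modules, and
these have finite resolutions by finitely generated projective
$A / \a$-modules. Hence $K_i \in \langle A / \a \rangle$, and again the double
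centralizer is $\what{A}$. This is the situation of
\cite[Proposition 4.20]{DGI}.
\end{rem}

\begin{rem} \label{rem:lit}
Theorem \ref{thm:main} is \cite[Theorem 4.2]{PSY2}. The proof there first shows
that $M$ is perfect, using the case $\cat{E} = \cat{D}(A)$, with generator $A$,
of Theorem \ref{thm:RN}. It then passes to right DG $B$-modules by a duality,
replaces $A$ by $\mrm{R}\Ga_{\a}(A)$ using Greenlees-May duality, returns to
$\cat{D}(A)$ by derived Morita equivalence, and reaches $\opn{Ext}_A(\what{A})$
by the MGM equivalence of \cite{PSY1}. The Morita-theoretic approach goes back
to Dwyer-Greenlees \cite{DG} and Dwyer-Greenlees-Iyengar \cite{DGI}. The
duality theorems and equivalences in this chain are all absent from our proof.
What we retain is the inverse limit calculation of Step 3, which already
underlies the theory of derived completion; cf.\ \cite{GM}.

The closest earlier argument is Efimov's \cite[Lemma 5.2]{Ef}, and Steps 1 and
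2 follow its pattern. That lemma identifies the double centralizer of a thick
subcategory with the homotopy limit of a suitable diagram of DG algebras lying
in the subcategory. Efimov applies it, over a noetherian scheme, to
infinitesimal neighborhoods. The rings $A / \a^i$ need not lie in
$\langle M \rangle$, but one could apply the lemma to the Koszul DG algebras
instead. Such a proof would still require Proposition \ref{prop:tor}, Theorem
\ref{thm:RN} and Step 3. It would also rest on the invariance of the double
centralizer under change of resolutions and of generators
\cite[Lemma 3.1, Proposition 3.2]{Ef}, which involves a Morita equivalence, and
on an explicit homotopy limit of DG algebras together with its action on a
homotopy colimit. Here the first is replaced by Proposition \ref{prop:eval},
the standard biduality on $\langle P \rangle$, applied to the given $P$. The
second is made unnecessary by Lemma \ref{lem:rigid}, which reduces the theorem
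to a calculation with $A$-modules.

Minamoto \cite{Mi} uses simplicial model categories to express an arbitrary
derived double centralizer as a homotopy limit, indexed by all morphisms from
$A$ to objects of $\langle M \rangle$. He deduces a completion theorem for
$M = A / \a$ by cofinality, assuming among other things that all
$A / \a^i$ lie in $\langle A / \a \rangle$. More recently Gao \cite{Ga} has
computed a solid refinement of the completion along a Koszul complex, in the
setting of enriched $\infty$-categories. These works aim at more general
statements than Theorem \ref{thm:main}, and their machinery is not needed for
it.
\end{rem}

\end{document}
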